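# Inference under Communication Constraints with Shared Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players holds one sample from an unknown distribution, or one copy of an unknown quantum state, and sends $\ell$ bits to a referee. We ask whether entanglement, distributed before the samples arrive, reduces the number of players needed for testing and learning. Bell pairs, in any number and any topology, do not. This determines the public-coin complexity of state certification in the model of Doosti, Sweke and Wadhwa, which was previously known only without entanglement. In contrast, a suitable state shared by the players and the referee makes *two bits* per player enough to attain the centralized sample complexity at high accuracy, and gives a polynomial saving at every accuracy. Behind this is a protocol that simulates slightly depolarized samples at an amortized cost of a constant number of players each, whatever the dimension. For learning, the second bit is necessary.

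## I. Introduction

A sample from a large alphabet does not fit in a short message, and the statistical price of this is well understood. Suppose that each player holds one sample from a distribution on $N$ symbols and sends a constant number of bits. Learning the distribution to accuracy $\varepsilon$ then takes $\Theta(N^2/\varepsilon^2)$ players, and testing its identity takes $\Theta(N/\varepsilon^2)$ [HOW18, ACT20a, ACT20b]. With all samples in one place, $\Theta(N/\varepsilon^2)$ and $\Theta(\sqrt N/\varepsilon^2)$ suffice. The same four rates hold for quantum states of dimension $d$, with $N=d^2$ [LN22, LA24, HHJWY17, OW15, OW16, BOW19].

Doosti, Sweke and Wadhwa [DSW26] introduced a quantum version of this setting. Each player sends $n_c$ bits and $n_q$ qubits, and neighboring players in a graph share $E$ Bell pairs. They asked for the complexity of state certification as a function of these resources. For $E=0$ and public coins, the answer is $\Theta(d^2/(2^{n_q+n_c/2}\varepsilon^2))$ [Che26, CDSW26]. These works leave $E>0$ open. Their lower bounds use the independence of the messages given the public coins, which entanglement destroys. We take up the following question:

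> *Can entanglement that is shared before the data arrive substitute for communication in statistical inference?*

The answer depends on the kind of entanglement. Bell pairs leave the known lower bounds intact. General entanglement can remove the cost of the communication constraint altogether, even when the samples and the messages are classical.

### A. Main results

We treat two cases together. In the *classical case*, $\rho$ is a distribution on $[d]$ and $N=d$. In the *quantum case*, $\rho$ is a state on $\mathbb C^d$ and $N=d^2$. Section III defines the protocols. Below, $\varepsilon_0>0$ is an absolute constant and $d\ge2$.

**Theorem 1.** *Let $\varepsilon\le\varepsilon_0$. An $\ell$-bit Bell-pair protocol needs $\Omega(N/(2^{\ell/2}\varepsilon^2))$ players for testing and $\Omega(N^2/(2^\ell\varepsilon^2))$ players for learning.*

Bell pairs may also be shared with the referee. By teleportation, the theorem therefore covers quantum messages, with $\ell=n_c+2n_q$. Together with the upper bound of [CDSW26] for $E=0$, it settles the public-coin problem throughout the range studied there.

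**Corollary 2.** *Let $d\ge6$, $\varepsilon\le\varepsilon_0$ and $1\le n_c+n_q\le\log d$. For every graph and every $E$, the public-coin complexity of state certification is $\Theta(d^2/(2^{n_q+n_c/2}\varepsilon^2))$.*

We next allow an arbitrary shared state. For a constant $\ell\ge2$, put
$$m=2^{\ell-1}-1,\qquad \gamma=3+2/m .$$
Thus $\gamma=5$ for two bits, and $\gamma$ tends to $3$ as $\ell$ grows. Constants in the next two theorems depend only on $\ell$.

**Theorem 3.** *Let $\ell\ge2$, $r\ge1$ and $\eta,\beta\in(0,1/2]$. There is an $\ell$-bit entangled protocol with*
$$n=O\big(r+\eta^{-1}N^\gamma\log(N/\beta)\big)$$
*players in which, for every $\rho$, the referee's output is within trace distance $\beta$ of $\big((1-\eta)\rho+\eta I/d\big)^{\otimes r}$.*

Without entanglement, one simulated sample from a distribution costs $\Theta(N/2^\ell)$ players [ACT20b]. Here the dimension enters only through a startup cost. Combining Theorem 3 with dimension reduction gives the following.

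**Theorem 4.** *Let $\ell\ge2$ and $\varepsilon\in(0,1]$. There are $\ell$-bit entangled protocols for testing and for learning with, respectively,*
$$O\Big(\frac{\sqrt N}{\varepsilon^2}+\Big(\frac N{\varepsilon^2}\Big)^{\frac{2\gamma}{2\gamma+1}}\log N\Big)\quad\text{and}\quad O\Big(\frac N{\varepsilon^2}+N\Big(\frac N{\varepsilon^2}\Big)^{1-\frac1\gamma}\log^2N\Big)$$
*players.*

For $\varepsilon\le N^{-5/2}$ the first terms dominate, so two bits attain the centralized rates. For every $\varepsilon\le\varepsilon_0$, both bounds are smaller than those of Theorem 1 by a factor $N^{\Omega(1)}$. Our last result shows that, for learning, neither the second bit nor the polynomial startup cost can be avoided.

**Theorem 5.** *Let $\varepsilon\le\varepsilon_0$. An $\ell$-bit entangled learning protocol needs $\Omega(N^2/\varepsilon^2)$ players if $\ell=1$, and $\Omega\big((N/(2^\ell\varepsilon))^{4/3}\big)$ players for every $\ell$.*

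**Table I.** Number of players with two-bit messages and public coins.

| Shared resource | Testing | Learning |
|---|---|---|
| No entanglement (known) | $\Theta(N/\varepsilon^2)$ | $\Theta(N^2/\varepsilon^2)$ |
| Bell pairs | $\Theta(N/\varepsilon^2)$ | $\Theta(N^2/\varepsilon^2)$ |
| Any state, $\varepsilon\le N^{-5/2}$ | $\Theta(\sqrt N/\varepsilon^2)$ | $\Theta(N/\varepsilon^2)$ |
| Any state, constant $\varepsilon$ | $\tilde O(N^{10/11})$ | $\tilde O(N^{9/5})$ and $\Omega(N^{4/3})$ |

We do not determine the optimal exponents in the last row, nor the private-coin complexity with Bell pairs. Our protocols need the referee to hold part of the entangled state, and we make no claim about their computational efficiency.

### B. Proof techniques

*Simulation.* The referee keeps a control register in superposition over unitaries $U$ close to the identity. Suppose that $U$ could be applied, under this control, to every sample. Phase kickback would then transfer the permutation-invariant content of the samples to the control register. For a Gaussian control state, the noise added in this transfer is exactly that of mixing in a Poisson number of maximally mixed samples.

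The main step is to implement the controlled operation with two bits. The first bit announces whether the player has steered a register of the referee to a state $s_x$, where $x$ is the player's label. Steering succeeds with constant probability because the states $s_x$ overlap heavily. They are nevertheless linearly independent. This gives enough room to convert one remote single-qubit phase gate, which costs the second bit, into any $x$-dependent unitary near the identity. The conversion is exact, so no error accumulates over the players.

*Lower bounds.* For testing, we use an operator-valued form of Ingster's second-moment method. Independence is replaced by a Cauchy–Schwarz inequality on the network of Bell pairs. For learning, we use a van Trees argument in which each player's measurement may be differentiated in a non-Hermitian way. Three choices of derivative give the three learning bounds.

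### C. Related prior work

Distributed simulation, and its use for inference, are due to Acharya, Canonne and Tyagi [ACT20b]. We use their random-partition theorem and its quantum counterpart from [DSW26]. An appendix of [DSW26] discusses separations arising from shared entanglement, but the certification bounds in [DSW26, Che26, CDSW26] are for $E=0$. For two-party communication complexity, Bell pairs can replace any shared state at a constant-factor cost [CH19]. Theorems 1 and 4 show that this fails for the per-player constraint considered here.

Our protocol uses several known primitives: remote state preparation [BDSSTW01], remote diagonal gates [EJPP00], and phase kickback for estimating many means at once [Jor05, CHJ22]. Describing a query by a decomposition of a Gram matrix is standard in state conversion [LMRSS11, BY23]. Comparing states through their characteristic functions is standard in the theory of asymmetry [MS13].

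Our hard instances follow [Pan08, LA24]. The network inequality is a form of the quantum Finner inequality [RWBBGB19]. The learning bounds combine the Fisher information approach of [BHO19] with the freedom of purification used in quantum metrology [FI08, AD22].

### D. Organization

Section II collects notation and cited results, and Section III defines the model. Sections IV and V prove Theorems 3 and 4. Section VI proves Theorems 1 and 5, with one calculation deferred to the Appendix.

## II. Notation and preliminaries

For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. Trace distance is half the trace norm of the difference, and $\overline{\operatorname{tr}}$ is the trace divided by the dimension. We identify distributions with diagonal states. Let $\mathcal A_d$ be the algebra of diagonal $d\times d$ matrices in the classical case, and of all $d\times d$ matrices in the quantum case. Then $N=\dim\mathcal A_d$.

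We use the following results.

**Fact 6 (compression).** *There is $c>0$ such that the following holds whenever $q\ge2$ divides $d$ and $\|\rho-\sigma\|_1\ge\varepsilon$.*

1. [ACT20b] *In the classical case, let $\Phi$ report the part containing the sample in a uniformly random partition of $[d]$ into $q$ equal parts. Then $\|\Phi(\rho)-\Phi(\sigma)\|_2^2\ge c\varepsilon^2/d$ with probability at least $c$.*
2. [DSW26] *In the quantum case, let $\Phi$ apply a Haar-random unitary and trace out all but a $q$-dimensional tensor factor. Then $\|\Phi(\rho)-\Phi(\sigma)\|_2^2\ge cq\varepsilon^2/d^2$ with probability at least $c$.*

**Fact 7 (centralized algorithms).** *Consider dimension $q$ and any constant error probability.*

1. *Equality to a known state can be distinguished from $\|\cdot\|_2$-distance at least $\alpha$ using $O(1/\alpha^2)$ copies* [BOW19].
2. *For $\alpha\le1/\sqrt q$, the uniform distribution can be distinguished from distributions at $\|\cdot\|_2$-distance at least $\alpha$ from it using $O(1/(\sqrt q\alpha^2))$ samples* [DKN15].
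3. *From $r$ copies of a state one can obtain an estimate with $\mathbb E\|\hat\rho-\rho\|_2^2\le4q/r$* [OW16]. *For distributions, the empirical estimate gives $1/r$.*

**Fact 8** [Gol16]. *Identity testing on $[d]$ at distance $\varepsilon$ reduces to uniformity testing on $[6d]$ at distance $\varepsilon/3$, by applying a randomized map to each sample.*

Finally, a $q\times q$ matrix with independent centered $O(1)$-subgaussian entries has operator norm $O(\sqrt q+t)$ with probability at least $1-2e^{-t^2}$ [Ver18, Theorem 4.4.5].

## III. The setup: Entangled protocols and inference tasks

**Definition (entangled protocol).** Before the samples arrive, the players and the referee draw public coins and share a state $\psi$ on registers $B_1,\dots,B_n,R$. The state may depend on the coins but not on $\rho$. Player $i$ holds the finite-dimensional register $B_i$ and one copy of $\rho$. The player measures them jointly, with at most $L=2^\ell$ outcomes, and sends the outcome to the referee. The referee produces the output from the messages, the coins and $R$. There is no other communication.

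**Definition (Bell-pair protocol).** This is an entangled protocol in which, for each value of the coins, $\psi$ is a tensor product of maximally entangled states, each held by two of the $n+1$ parties. The graph and the dimensions are arbitrary.

In *testing*, a reference state $\sigma\in\mathcal A_d$ is known, and the referee must distinguish $\rho=\sigma$ from $\|\rho-\sigma\|_1\ge\varepsilon$. This is identity testing in the classical case and state certification in the quantum case. Complexity is measured for the worst $\sigma$. In *learning*, the referee must output a description of a state $\hat\rho$ with $\|\hat\rho-\rho\|_1\le\varepsilon$. Both tasks must succeed with probability at least $2/3$ for every $\rho$.

## IV. Distributed simulation with entanglement

We build the protocol of Theorem 3 in three steps. First we convert one query to a small diagonal gate into an arbitrary unitary near the identity. We then implement this conversion with $\ell$ bits. Finally we use it to move the samples to the referee.

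Fix an integer $b\ge2$, and let
$$\Gamma=\mathbb Z_b^m,\qquad M=b^m,\qquad \delta=\frac1{32\,m(m+1)\,bM}.$$
Write $\zeta=e^{2\pi i/b}$ and $e_\nu(x)=\zeta^{\nu\cdot x}$ for $\nu,x\in\Gamma$. Let $w_0(x)=1$ and $w_j(x)=\zeta^{x_j}$ for $1\le j\le m$, and set
$$W_x=\operatorname{diag}(w_0(x),\dots,w_m(x)).$$
For two-bit messages, $m=1$ and $W_x$ is a phase gate on one qubit.

### A. An exact one-query conversion

**Lemma 9.** *There is a function $h:\Gamma\to(0,1]$ with $\|h\|_2=1$ and $\|h\|_1\le4$ that has the following property. Put*
$$s_x=\sum_\nu h(\nu)e_\nu(x)|\nu\rangle,\qquad \chi_x=\Big(\frac1{\sqrt{m+1}}\sum_{j=0}^m w_j(x)|j\rangle\Big)\otimes s_x .$$
*Let $(T_x)_{x\in\Gamma}$ be unitaries on a finite-dimensional space $Q$ with $\|T_x-I\|\le\delta$. Then there are an isometry $V:\mathbb C^\Gamma\otimes Q\to\mathbb C^{m+1}\otimes\mathbb C^\Gamma\otimes Q$ and a unitary $V'$ such that*
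$$V'\,(W_x\otimes I)\,V\,(s_x\otimes\xi)=\chi_x\otimes T_x\xi\qquad\text{for all }x\in\Gamma,\ \xi\in Q. \tag{1}$$

The vectors $s_x$ and $\chi_x$ do not depend on the family $(T_x)$. This will let us run the conversion in superposition over families.

*Proof.* Write functions on $\Gamma$ as $f=\sum_\nu\hat f(\nu)e_\nu$, and let $[f]$ be the matrix $(f(y-x))_{x,y}$. These matrices are simultaneously diagonalizable, and $[f]$ has eigenvalues $M\hat f(\nu)$. The norm $\|\hat f\|_1$ is submultiplicative under pointwise products.

*Step 1: a partition of unity.* For $1\le j\le m$, define
$$u_j(x)=\begin{cases}(\zeta^{x_j}-1)^{-1}&\text{if }x_1=\dots=x_{j-1}=0\text{ and }x_j\ne0,\\ 0&\text{otherwise,}\end{cases}$$
and let $u_0=-\sum_{j\ge1}u_j$. Then $u_j(-x)=\overline{u_j(x)}$, and
$$\sum_{j=0}^m u_j=0,\qquad \sum_{j=0}^m u_j(x)w_j(x)=\mathbf 1\{x\ne0\}. \tag{2}$$
On $\mathbb Z_b$, the function that equals $(\zeta^t-1)^{-1}$ for $t\neq0$ and vanishes at $0$ is
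$$\frac1b\sum_{\nu=0}^{b-1}\Big(\nu-\frac{b-1}2\Big)\zeta^{\nu t}.$$
Its Fourier coefficients have $\ell_1$ norm at most $b/2$. Those of $\mathbf 1\{t=0\}$ have norm $1$. Hence $\sum_{j=0}^m\|\hat u_j\|_1\le mb$.

*Step 2: the choice of $h$.* Let $\bar w=\frac1{m+1}\sum_jw_j$ and $u=\sum_j|\widehat{\bar wu_j}|$. Then $\|u\|_1\le mb$. With $*$ denoting convolution on $\Gamma$, set
$$\tilde h=\sum_{t\ge0}\Big(\frac u{2mb}\Big)^{*t}*\Big(\mathbf 1_{\{0\}}+\frac1M\Big),\qquad h=\tilde h/\|\tilde h\|_2 .$$
We have $\tilde h(0)\ge1$, $\tilde h\ge1/M$ and $\|\tilde h\|_1\le4$. So $1\le\|\tilde h\|_2\le4$, and
$$\|h\|_1\le4,\qquad h\ge\frac1{4M},\qquad h*u\le2mb\,h .$$
Let $G=\sum_\nu h(\nu)^2e_\nu$. Then
$$\langle s_x|s_y\rangle=G(y-x),\qquad \langle\chi_x|\chi_y\rangle=(G\bar w)(y-x).$$
Put $c_j=G\bar wu_j$. The matrix $[c_j]$ is Hermitian, and $|\hat c_j|\le h^2*u\le h*u\le2mb\,h$.

*Step 3: splitting the Gram matrix.* On $\mathbb C^\Gamma\otimes Q$, define $\mathbf G=[G]\otimes I$, $\mathbf C_j=[c_j]\otimes I$ and $\mathbf T=\bigoplus_xT_x$. Let
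$$\mathbf G_j=\frac{\mathbf G}{m+1}+\mathbf T^\dagger\mathbf C_j\mathbf T-\mathbf C_j .$$
We claim that $\mathbf G_j\succeq0$. Step 2 gives
$$\|\mathbf G^{-1/2}\|\le4\sqrt M,\qquad\|\mathbf G^{-1/2}\mathbf C_j\|\le2mb\sqrt M,\qquad\|\mathbf C_j\|\le2mbM .$$
With $\Delta=\mathbf T-I$, we have $\mathbf T^\dagger\mathbf C_j\mathbf T-\mathbf C_j=\mathbf C_j\Delta+\Delta^\dagger\mathbf C_j+\Delta^\dagger\mathbf C_j\Delta$. Therefore
$$\big\|\mathbf G^{-1/2}(\mathbf T^\dagger\mathbf C_j\mathbf T-\mathbf C_j)\mathbf G^{-1/2}\big\|\le16mbM\delta+32mbM^2\delta^2\le\frac1{m+1},$$
which proves the claim. By (2), the $(x,y)$ blocks satisfy
$$\sum_j(\mathbf G_j)_{xy}=G(y-x)I,\qquad\sum_jw_j(y-x)(\mathbf G_j)_{xy}=(G\bar w)(y-x)\,T_x^\dagger T_y. \tag{3}$$
For $x=y$, the second identity uses $T_x^\dagger T_x=I$.

*Step 4: the two maps.* The vectors $s_x$ form a basis because $h>0$. Define
$$V(s_x\otimes\xi)=\sum_j|j\rangle\otimes\mathbf G_j^{1/2}(|x\rangle\otimes\xi).$$
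The first identity in (3) says that $V$ is an isometry. The second says that the vectors $(W_x\otimes I)V(s_x\otimes\xi)$ have the same inner products as the vectors $\chi_x\otimes T_x\xi$. Both families lie in the same finite-dimensional space, so a unitary $V'$ maps one to the other. ∎

### B. Remote control with $\ell$ bits

Suppose that the referee has a control register $L^2(\Theta)$ and target registers $Q_1,\dots,Q_n$. For each $\theta\in\Theta$, let $(T_x(\theta))_x$ be a family as in Lemma 9, measurable in $\theta$. The maps $V(\theta)$ and $V'(\theta)$ can be chosen measurably, since they are obtained by matrix square roots and Gram–Schmidt.

Player $i$ will have a label $x_i\in\Gamma$. We allow the label to come from measuring a register entangled with $Q_i$. Define the unit vectors
$$\phi=\sum_\nu\sqrt{\frac{h(\nu)}{\|h\|_1}}\;|\nu\rangle|\nu\rangle,\qquad t_x=\sum_\nu\sqrt{\frac{h(\nu)}{\|h\|_1}}\;\overline{e_\nu(x)}\,|\nu\rangle .$$

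**Algorithm 1: Remote control.**

*Before the samples arrive*, for each player $i$:

1. Prepare registers $R_i'R_i$ in the state $\phi$.
2. Controlled on $\theta$, apply $V(\theta)$ to $R_iQ_i$. This creates a register $C_i$ of dimension $m+1$.
3. Copy $C_i$ in the standard basis to a new register $C_i'$. Give $R_i'$ and $C_i'$ to player $i$.

*Player $i$*, with label $x$:

4. Measure $R_i'$ with $\{|t_x\rangle\langle t_x|,\ I-|t_x\rangle\langle t_x|\}$. Call the first outcome *success*. On success, apply $W_x$ to $C_i'$.
5. Measure $C_i'$ in the Fourier basis. Send the outcome and the success flag.

*The referee*, for each $i$:

6. Undo the known diagonal phase that the Fourier outcome leaves on $C_i$.
7. Controlled on $\theta$, apply $V'(\theta)$ on success, and invert $V(\theta)$ on failure.

A message takes one of $2(m+1)=2^\ell$ values.

**Lemma 10.** *In Algorithm 1, the players succeed independently of one another and of their labels, each with probability $p_0=\|h\|_1^{-2}\ge1/16$. Given the labels and the messages, the net effect on the control and the targets is to apply $T_{x_i}(\theta)$ to $Q_i$, controlled on $\theta$, for every successful $i$.*

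*Proof.* The measurement that produces the label and the measurement of $R_i'$ act on registers untouched by step 2. We may therefore analyze them as if they came first. Since
$$(\langle t_x|\otimes I)\phi=s_x/\|h\|_1,$$
success has probability $p_0$ and leaves $R_i$ in the state $s_x$.

The Fourier outcome is uniform. After step 6, the copying and the operations on $C_i'$ amount to applying $W_x$ to $C_i$ on success, and the identity on failure. On success, (1) shows that $Q_i$ undergoes $T_x(\theta)$, while $C_iR_i$ ends in the state $\chi_x$. On failure, $V(\theta)$ is simply undone.

In both cases the auxiliary registers end in a state that does not depend on $\theta$, and the amplitude of the branch does not depend on $\theta$ either. The referee's operations for different players commute, since they act on different registers under a common control. ∎

### C. From control to samples

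*Proof of Theorem 3.* Take $b=\lceil N^{1/m}\rceil$. Then $M\ge N$ and $1/\delta=O(N^{1+1/m})$. For a sufficiently large $C=C(\ell)$, let
$$\mu=2r+C\eta^{-1}N^\gamma\log(N/\beta),\qquad n=\lceil32\mu\rceil,\qquad\alpha=\sqrt{\eta\mu/d}.$$

*The control state.* Let $\Theta=\mathcal A_d\cong\mathbb C^N$, and prepare the control in the state
$$g(Z)=\pi^{-N/2}\exp\big(-\tfrac12\|Z\|_2^2+\alpha\operatorname{tr}Z-\tfrac12\eta\mu\big).$$
Then $|g(Z)|^2=\pi^{-N}\exp(-\|Z-\alpha I\|_2^2)$ is a Gaussian density. Let $\mathcal G$ be the unitary group of $\mathcal A_d$. The polar factor $U(Z)=Z(Z^\dagger Z)^{-1/2}\in\mathcal G$ is defined almost everywhere, and
$$U(ZX)=U(Z)X\qquad\text{for }X\in\mathcal G. \tag{4}$$

Under $|g|^2$, with probability at least $1-\beta^2/64$,
$$\|Z-\alpha I\|=O\Big(\sqrt{(N/d)\log(N/\beta)}\Big).$$
In the classical case this is a bound on the largest of $d$ Gaussians. In the quantum case it is the random matrix bound of Section II. Since $N/\delta^2=O(N^\gamma)$, our choice of $\mu$ makes the right side at most $\alpha\delta/2$.

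On this event $\|Z/\alpha-I\|\le\delta/2$, so the singular values of $Z/\alpha$ lie within $\delta/2$ of $1$. Hence $\|U(Z)-I\|\le\delta$. Define $\tilde U(Z)=U(Z)$ when $\|U(Z)-I\|\le\delta$, and $\tilde U(Z)=I$ otherwise.

*Acting on the samples.* We run Algorithm 1 with $N$ of the $M$ labels, setting $T_x=I$ for the rest.

- In the classical case, the label is the sample $x$. The target is one-dimensional, and $T_x(Z)=\tilde U(Z)_{xx}$.
- In the quantum case, $Q_i$ is half of a maximally entangled pair whose other half belongs to player $i$. The player performs the teleportation measurement and takes its outcome as the label $x$. This leaves the sample in $Q_i$, rotated by a generalized Pauli operator $\mathsf P_x$. We set $T_x(Z)=\mathsf P_x\tilde U(Z)\mathsf P_x^\dagger$.

Let $|\rho\rangle$ be a purification of $\rho$. By Lemma 10, in both cases the state of the control after $s$ successes is the marginal of
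$$Z\longmapsto g(Z)\,\big[(\tilde U(Z)\otimes I)|\rho\rangle\big]^{\otimes s}.$$
Let $\Psi_s$ be the same vector with $U$ in place of $\tilde U$. The two vectors differ in norm by at most $2\sqrt{\beta^2/64}=\beta/4$.

The public coins activate a Poisson number of players with mean $(1-\eta)\mu/p_0\le16\mu$. This number exceeds $n$ with probability at most $\beta/4$. Ignoring that event, $s$ is Poisson with mean $(1-\eta)\mu$. The referee now discards everything except the control. Its state is within trace distance $\beta/2$ of $\omega$, the Poisson mixture of the marginals of the $\Psi_s$.

*Identifying the state.* The group $\mathcal G$ acts unitarily on the control by $(\mathsf R(X)f)(Z)=f(ZX)$. A Gaussian integral gives
$$\langle g|\mathsf R(X)g\rangle=\exp(\alpha^2\operatorname{tr}X-\eta\mu).$$
By (4),
$$\langle\Psi_s|\mathsf R(X)\Psi_s\rangle=\langle g|\mathsf R(X)g\rangle\,(\operatorname{tr}\rho X)^s .$$
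Write $\rho_\eta=(1-\eta)\rho+\eta I/d$. Averaging over $s$ yields
$$\operatorname{tr}\big(\omega\,\mathsf R(X)\big)=\exp\big(\mu(\operatorname{tr}\rho_\eta X-1)\big). \tag{5}$$
The right side also equals $\operatorname{tr}\big(\omega'\bigoplus_tX^{\otimes t}\big)$, where
$$\omega'=\bigoplus_{t\ge0}\frac{e^{-\mu}\mu^t}{t!}\,\rho_\eta^{\otimes t}$$
is a Poisson number of copies of $\rho_\eta$.

*Extracting the samples.* Decompose the two representations as $\bigoplus_\lambda H_\lambda\otimes M_\lambda$ and $\bigoplus_\lambda H_\lambda\otimes M'_\lambda$, where $H_\lambda$ ranges over the irreducible representations of $\mathcal G$. Let $\omega_\lambda$ and $\omega'_\lambda$ be the partial traces of the $\lambda$-blocks over the multiplicity spaces. By Schur orthogonality, these operators are determined by the function of $X$ in (5). So $\omega_\lambda=\omega'_\lambda$ for every $\lambda$.

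Moreover,
$$\omega'=\bigoplus_\lambda\omega'_\lambda\otimes\frac{I_{M'_\lambda}}{\dim M'_\lambda},$$
with the sum over those $\lambda$ that occur. In the quantum case this is Schur–Weyl duality. In the classical case, $\lambda$ is a histogram, and all sequences with that histogram are equally likely.

The referee measures $\lambda$, discards $M_\lambda$, and appends the maximally mixed state on $M'_\lambda$. This channel does not depend on $\rho$, and it maps $\omega$ to $\omega'$. Finally, the referee keeps $r$ of the $t$ copies. The event $t<r$ has probability at most $\beta/4$, so the total error is below $\beta$. ∎

## V. Simulate-and-infer after compression

Theorem 3 has a startup cost polynomial in the dimension. We therefore compress each sample from $\mathcal A_d$ to $\mathcal A_q$ before simulating it, and choose $K=\dim\mathcal A_q$ to balance the two costs.

By padding, we may assume that $d$ is a power of two. We take $q$ to be a power of two with $2\le q\le d$, so $K$ can be chosen within a constant factor of any number in $[1,N]$. Throughout this section $\eta=1/2$. The depolarization then halves the difference of any two states.

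### A. Testing

*Proof of Theorem 4 for testing.* In the classical case, Fact 8 lets us assume that $\sigma$ is uniform, at the cost of constant factors in $N$ and $\varepsilon$.

A block of players draws one map $\Phi$ from Fact 6 and applies it to all its samples. Using Theorem 3, the referee simulates $r$ copies of $\frac12\Phi(\rho)+\frac12I/q$. It tests them against the known state $\frac12\Phi(\sigma)+\frac12I/q$, which is uniform in the classical case.

If $\|\rho-\sigma\|_1\ge\varepsilon$, then with probability at least $c$ the squared distance between these two states is $\Omega(\varepsilon^2/N)$ in the classical case and $\Omega(\sqrt K\varepsilon^2/N)$ in the quantum case. By Fact 7, in both cases it suffices to take
$$r=O\big(N/(\sqrt K\varepsilon^2)\big).$$

Make the combined error of the simulation and the test at most $c/4$. A block then rejects with probability at most $c/4$ if $\rho=\sigma$, and with probability at least $3c/4$ if $\rho$ is far from $\sigma$. A constant number of independent blocks separates these cases. The total number of players is
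$$O\Big(\frac N{\sqrt K\varepsilon^2}+K^\gamma\log K\Big).$$
Taking $K\asymp\min\{N,(N/\varepsilon^2)^{2/(2\gamma+1)}\}$ gives the stated bound. ∎

### B. Learning

*Proof of Theorem 4 for learning.* Let $\mathcal P$ be the set of the $N-1$ nonidentity Pauli operators in $\mathcal A_d$. In the classical case these are the Walsh characters. For traceless Hermitian $\Delta\in\mathcal A_d$,
$$\|\Delta\|_1^2\le d\|\Delta\|_2^2=\sum_{F\in\mathcal P}(\operatorname{tr}F\Delta)^2. \tag{6}$$

Let $\Phi$ apply a uniformly random Clifford unitary and keep the first $\log q$ qubits. In the classical case, use a uniformly random invertible $\mathbb F_2$-linear map instead. The $K-1$ nontrivial Pauli coefficients of $\Phi(\rho)$ are, up to known signs, coefficients $\operatorname{tr}F\rho$ of $\rho$. By transitivity, each $F\in\mathcal P$ is included with probability $(K-1)/(N-1)$. By a union bound, some $t=O((N/K)\log N)$ such maps cover $\mathcal P$. If $K=N$, we take $t=1$.

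For each of these maps, simulate $r$ copies of $\frac12\Phi(\rho)+\frac12I/q$ with $\beta=1/(12t)$, and apply Fact 7(3). With ideal copies, after undoing the factor $\frac12$, the squared errors of the $K-1$ coefficients have expected sum at most $16K/r$. By (6), the assembled estimate has expected squared trace-norm error at most $16tK/r$.

Markov's inequality shows that $r=O(tK/\varepsilon^2)$ gives error at most $\varepsilon/2$ with probability at least $3/4$. The simulation errors cost a further $1/12$ in probability. Replacing the estimate by a nearest state at most doubles the error. The number of players is
$$O\big(t^2K/\varepsilon^2+tK^\gamma\log N\big).$$

If $(N/\varepsilon^2)^{1/\gamma}\ge N$, take $K=N$ and note that $N^\gamma\le N(N/\varepsilon^2)^{1-1/\gamma}$. Otherwise take $K\asymp(N/\varepsilon^2)^{1/\gamma}$. Either choice gives the stated bound. ∎

## VI. Lower bounds

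All our lower bounds hold on average over a prior. We may therefore fix the public coins, and assume that $\psi$ is pure by enlarging $R$. We may also let each player send a uniformly random message with an arbitrarily small probability. This changes the performance negligibly and makes all the effects inverted below positive definite.

### A. The hard family and a single player

By restricting to a subspace, assume that $d$ is even. Let $E_{ij}$ be the matrix units. Define $F_1,\dots,F_k$ to be the matrices

- $\sqrt{d/2}\,(E_{2a-1,2a-1}-E_{2a,2a})$ for $a\le d/2$, in the classical case;
- $\sqrt{d/2}\,(E_{ij}+E_{ji})$ for $i\le d/2<j$, in the quantum case.

Then $k\asymp N$, $\operatorname{tr}F_a=0$ and $\overline{\operatorname{tr}}\,F_aF_b=\mathbf 1\{a=b\}$. For $z\in\mathbb R^k$ and a parameter $\kappa>0$, put
$$F(z)=\sum_az_aF_a,\qquad\rho_z=(I+\kappa F(z))/d .$$
We always have $\|F(z)\|\le\sqrt k\,\|z\|_2$. There is also an absolute constant $C_0\ge1$ such that, if $z$ has independent symmetric entries in $[-1,1]$, then
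$$\Pr\big[\|F(z)\|\le C_0\sqrt k\big]\ge1/2. \tag{7}$$
This is immediate in the classical case, and follows from the random matrix bound in the quantum case.

Consider one player, with measurement $(\Lambda_y)_{y\in[L]}$ on the sample and $B_i$. With $\operatorname{tr}_1$ the partial trace over the sample, define
$$A_y(X)=\tfrac1d\operatorname{tr}_1\big[(X\otimes I)\Lambda_y\big],\qquad P_y=A_y(I),\qquad D_{y,a}=A_y(F_a).$$
On input $\rho_z$, the player measures $B_i$ with effects $P_y+\kappa D_y(z)$, where $D_y(z)=\sum_az_aD_{y,a}$. Note that $\sum_yP_y=I$ and $\sum_yD_{y,a}=0$. A superscript $i$ will indicate the player.

**Lemma 11.** *For every $y$, we have $\sum_aD_{y,a}^2\preceq P_y-P_y^2$. The block matrix $H$ with blocks $H_{ab}=\sum_yD_{y,a}P_y^{-1}D_{y,b}$ satisfies*
$$0\preceq H\preceq I,\qquad\sum_{a,b}\overline{\operatorname{tr}}\,H_{ab}^\dagger H_{ab}\le L .$$

*Proof.* Extend $I,F_1,\dots,F_k$ to a Hermitian basis of all $d\times d$ matrices that is orthonormal for $\overline{\operatorname{tr}}$. Then $\Lambda_y=\sum_FF\otimes A_y(F)$, so
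$$\sum_FA_y(F)^2=\tfrac1d\operatorname{tr}_1\Lambda_y^2\preceq\tfrac1d\operatorname{tr}_1\Lambda_y=P_y .$$
This gives the first claim.

For vectors $v_1,\dots,v_k$ in $B_i$, put $Y=\sum_aF_a\otimes|v_a\rangle$ and $w=P_y^{-1}\sum_aD_{y,a}v_a$. Expanding
$$\tfrac1d\operatorname{tr}\big[(Y-I\otimes|w\rangle)^\dagger\Lambda_y(Y-I\otimes|w\rangle)\big]\ge0$$
gives $\|P_y^{-1/2}\sum_aD_{y,a}v_a\|^2\le\frac1d\operatorname{tr}Y^\dagger\Lambda_yY$. Summing over $y$ yields $\langle v|H|v\rangle\le\sum_a\|v_a\|^2$. Thus $0\preceq H\preceq I$, and so $H^2\preceq H$. Hence
$$\sum_{a,b}\overline{\operatorname{tr}}\,H_{ab}^\dagger H_{ab}\le\sum_a\overline{\operatorname{tr}}\,H_{aa}=\sum_y\overline{\operatorname{tr}}\Big(P_y^{-1}\sum_aD_{y,a}^2\Big)\le L.\qquad∎$$

### B. Testing with Bell pairs

Write $|X|_2=(\overline{\operatorname{tr}}\,X^\dagger X)^{1/2}$. The next inequality takes the place of independence.

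**Lemma 12.** *In a Bell-pair protocol, any operators $X_i$ on the registers $B_i$ satisfy*
$$\Big|\langle\psi|\bigotimes_iX_i|\psi\rangle\Big|\le\prod_i|X_i|_2 .$$

*Proof.* Assign the identity operator to the referee. For each maximally entangled pair, choose a Hermitian $\overline{\operatorname{tr}}$-orthonormal operator basis at one end, and its transpose at the other. The expectation of a product of two basis elements is $1$ if their indices agree and $0$ otherwise.

Expanding each $X_i$ in the product bases gives a tensor of Euclidean norm $|X_i|_2$. The expectation in the lemma is the contraction of these tensors, and every index occurs in exactly two of them. By Cauchy–Schwarz, contracting two tensors along all their common indices gives a tensor whose norm is at most the product of their norms. Induction finishes the proof. ∎

*Proof of Theorem 1 for testing.* Let $\sigma=I/d$ and $\kappa=C_0\varepsilon/\sqrt k$. Draw $z$ uniformly from $\{\pm1\}^k$, conditioned on the event in (7). If $C_0^2\varepsilon\le1$, then $\rho_z$ is a state, and
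$$\|\rho_z-\sigma\|_1\ge\frac{\kappa\|F(z)\|_2^2}{d\,\|F(z)\|}\ge\varepsilon .$$

For a message vector $\mathbf y\in[L]^n$, let $0\preceq Y_{\mathbf y}\preceq I$ be the referee's acceptance operator. Define
$$\psi_{\mathbf y}=\bigotimes_i(P^i_{y_i})^{1/2}\psi,\qquad O_{\mathbf y}(z)=\bigotimes_i\Big(I+\kappa(P^i_{y_i})^{-1/2}D^i_{y_i}(z)(P^i_{y_i})^{-1/2}\Big)-I .$$
We have $\sum_{\mathbf y}\|\psi_{\mathbf y}\|^2=1$. The difference between the acceptance probabilities under the mixture and under $\sigma$ is
$$\mathrm{gap}=\sum_{\mathbf y}\langle\psi_{\mathbf y}|Y_{\mathbf y}\,\mathbb E_zO_{\mathbf y}(z)|\psi_{\mathbf y}\rangle .$$
Let $z'$ be an independent copy of $z$, and let $H^i(z,z')=\sum_{a,b}z_az'_bH^i_{ab}$. Cauchy–Schwarz and the identity $\sum_yD^i_y(z)=0$ give
$$\mathrm{gap}^2\le\sum_{\mathbf y}\|\mathbb E_zO_{\mathbf y}(z)\psi_{\mathbf y}\|^2=\mathbb E_{z,z'}\langle\psi|\bigotimes_i\big(I+\kappa^2H^i(z,z')\big)|\psi\rangle-1 .$$
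By Lemma 12 and the triangle inequality, this is at most
$$\mathbb E_{z,z'}\big[e^{\kappa^2S}-1\big],\qquad\text{where }S=\sum_i|H^i(z,z')|_2 .$$
The integrand is nonnegative, so removing the conditioning on $z$ and $z'$ costs at most a factor $4$.

For uniform signs, Lemma 11 gives $\mathbb E|H^i(z,z')|_2^2\le L$. Each entry of $H^i(z,z')$ is a polynomial of degree two in the signs. Apply hypercontractivity [O'D14, Theorem 9.21] to the real and imaginary parts of the entries, and then Minkowski's inequality. This gives $(\mathbb ES^t)^{1/t}\le tn\sqrt L$ for every integer $t\ge1$. Since $t!\ge(t/e)^t$,
$$\mathrm{gap}^2\le4\sum_{t\ge1}\big(e\kappa^2n\sqrt L\big)^t .$$
A successful test has $|\mathrm{gap}|\ge0.3$. Therefore $n=\Omega(1/(\kappa^2\sqrt L))=\Omega(N/(\sqrt L\varepsilon^2))$. ∎

### C. Learning

*The prior.* Let $f$ be the probability density on $[-1,1]^k$ with
$$\sqrt{f(z)}\ \propto\ \prod_a\cos(\pi z_a/2)\cdot\min\Big\{1,\Big(2-\frac{\|F(z)\|}{C_0\sqrt k}\Big)_+\Big\}.$$
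The product of the squared cosines is a probability density. The last factor is $1$-Lipschitz, and by (7) it equals $1$ on a set of mass at least $1/2$ under that density. Hence, for an absolute constant $C_1$,
$$\int\|\nabla f\|_2^2/f=4\int\|\nabla\sqrt f\|_2^2\le C_1k .$$
On the support of $f$ we have $\|F(z)\|\le2C_0\sqrt k$.

Set $\kappa=\lambda\varepsilon/\sqrt k$, where $\lambda$ is a large constant. For $\varepsilon\le1/(4C_0\lambda)$, we have $I+\kappa F(z)\succeq I/2$ on the support.

*From trace norm to squared error.* Repeat the learning protocol $O(\log\lambda)$ times, and select an estimate within $2\varepsilon$ of more than half of the estimates. This gives error at most $3\varepsilon$ except with probability $1/\lambda$. Repetition preserves the type of the protocol and multiplies $n$ by a constant. From now on, $n$ refers to the repeated protocol.

Let $\hat z$ be a point of the support for which $\rho_{\hat z}$ is closest to the selected estimate. Except with probability $1/\lambda$, we have $\|\rho_{\hat z}-\rho_z\|_1\le6\varepsilon$, and then
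$$\|\hat z-z\|_2^2\le\frac{\|F(\hat z-z)\|\,\|F(\hat z-z)\|_1}d\le\frac{24C_0k}\lambda .$$
In every case $\|\hat z-z\|_2^2\le4k$. For $\lambda$ large enough, the Bayes risk therefore satisfies
$$\mathcal R:=\mathbb E\|\hat z-z\|_2^2\le k/(4C_1). \tag{8}$$

*An information bound.* At a point $z$ of the support, write $\tilde P_y=A_y(I+\kappa F(z))$ for a player's effects. Then $P_y\preceq2\tilde P_y$, so Lemma 11 gives
$$\sum_aD_{y,a}^2\preceq2\tilde P_y. \tag{9}$$
Choose any operators $G^i_{y,a}$ on $B_i$ satisfying $G^i_{y,a}+(G^i_{y,a})^\dagger=2D^i_{y,a}$. Put $J^i_a=\sum_yG^i_{y,a}$, and define
$$\mathcal I=\sum_{i,y,a}\big\|(\tilde P^i_y)^{-1/2}G^i_{y,a}\psi\big\|^2+\sum_a\sum_{i\ne j}\langle J^i_a\psi|J^j_a\psi\rangle. \tag{10}$$

**Lemma 13.** *Suppose that at every $z$ in the support of $f$, the operators $G^i_{y,a}$ can be chosen so that $\mathcal I\le\mathcal I_*$. Then $\mathcal I_*=\Omega(N^2/\varepsilon^2)$.*

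*Proof.* Let $\varphi(z)$ be the mean of $\hat z$ on input $\rho_z$, which is a polynomial in $z$. Fix $z$. Let $\mathsf M_{\mathbf y}$ be the referee's measurement on receiving $\mathbf y$, and let $Y_{\mathbf y,a}=\int(\hat z_a-z_a)\,d\mathsf M_{\mathbf y}$. Define
$$\psi_{\mathbf y}=\bigotimes_i(\tilde P^i_{y_i})^{1/2}\psi,\qquad\xi_{\mathbf y,a}=\sum_i\Big[(\tilde P^i_{y_i})^{-1/2}G^i_{y_i,a}\otimes\bigotimes_{j\ne i}(\tilde P^j_{y_j})^{1/2}\Big]\psi .$$
The product rule gives
$$\partial_a\varphi_a(z)=\kappa\operatorname{Re}\sum_{\mathbf y}\langle Y_{\mathbf y,a}\psi_{\mathbf y}|\xi_{\mathbf y,a}\rangle .$$
Centering by $z_a$ is harmless here because the total probability is constant.

Since $Y_{\mathbf y,a}^2\preceq\int(\hat z_a-z_a)^2\,d\mathsf M_{\mathbf y}$, we have
$$\sum_{\mathbf y,a}\|Y_{\mathbf y,a}\psi_{\mathbf y}\|^2\le\mathbb E_z\|\hat z-z\|_2^2 .$$
Expanding the square and using $\sum_y\tilde P^i_y=I$ shows that $\sum_{\mathbf y,a}\|\xi_{\mathbf y,a}\|^2=\mathcal I$. By Cauchy–Schwarz,
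$$\int f\operatorname{div}\varphi\le\kappa\sqrt{\mathcal I_*\mathcal R}.$$
On the other hand, integration by parts and (8) give
$$k-\int f\operatorname{div}\varphi=\int\nabla f\cdot(\varphi(z)-z)\le\sqrt{C_1k\mathcal R}\le k/2 .$$
Thus $\mathcal I_*\ge k^2/(4\kappa^2\mathcal R)\ge C_1k/\kappa^2=\Omega(N^2/\varepsilon^2)$. ∎

*Proof of Theorem 1 for learning.* Take $G=D$, so that every $J^i_a$ vanishes. Each $B_i$ is maximally mixed, so (9) gives
$$\mathcal I=\sum_{i,y}\overline{\operatorname{tr}}\Big((\tilde P^i_y)^{-1}\sum_a(D^i_{y,a})^2\Big)\le2nL .$$
Lemma 13 completes the proof. ∎

This argument needs only that each player's marginal is maximally mixed, so it also covers GHZ states. For a general marginal the choice $G=D$ can be poor. We use symmetric logarithmic derivatives instead.

**Lemma 14.** *Let $P\succ0$, and let $X_a$ be Hermitian with $\sum_aX_a^2\preceq2P$. Let $S_a$ be the Hermitian solution of $PS_a+S_aP=2X_a$. Then $\sum_aS_aPS_a\preceq2I$.*

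*Proof.* In an eigenbasis of $P$, with eigenvalues $p_u$,
$$(P^{1/2}S_a)_{uv}=(X_a)_{uv}\,p_v^{-1/2}\operatorname{sech}\big(\tfrac12\ln(p_u/p_v)\big).$$
We have $\operatorname{sech}(s/2)=\mathbb E\,e^{ist}$ when $t$ has density $\operatorname{sech}(\pi t)$. Hence $P^{1/2}S_a=\mathbb E\,[P^{it}X_aP^{-1/2}P^{-it}]$. By convexity, for every vector $v$,
$$\sum_a\|P^{1/2}S_av\|^2\le\mathbb E\sum_a\|X_aP^{-1/2}P^{-it}v\|^2\le2\|v\|^2.\qquad∎$$

*Proof of Theorem 5.* Let $\ell=1$, and fix a player. Then $D_{1,a}=-D_{2,a}$. Put
$$P=(\tilde P_1^{-1}+\tilde P_2^{-1})^{-1}.$$
By Lemma 11 and the inequality $P_y\preceq2\tilde P_y$,
$$\sum_aD_{1,a}^2\preceq P_1(I-P_1)=(P_1^{-1}+P_2^{-1})^{-1}\preceq2P .$$
Let $S_a$ solve $PS_a+S_aP=2D_{1,a}$, and take $G_{1,a}=-G_{2,a}=PS_a$. Then $J_a=0$. The player's contribution to (10) is $\sum_a\langle\psi|S_aPS_a|\psi\rangle$, which is at most $2$ by Lemma 14. So $\mathcal I\le2n$, and Lemma 13 gives $n=\Omega(N^2/\varepsilon^2)$.

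For general $\ell$, the Appendix constructs operators with $\mathcal I=O(L^2n^{3/2})$. Lemma 13 then gives $n=\Omega\big((N/(L\varepsilon))^{4/3}\big)$. ∎

## Appendix: The information bound for an arbitrary shared state

Let $\tau=n^{-1/2}$. Fix a player and an outcome $y$, and abbreviate $P=\tilde P_y$ and $D_a=D_{y,a}$. Let $\Pi$ be the spectral projection of $P$ onto its eigenvalues below $\tau$, and let $\Pi'=I-\Pi$.

Let $S_a$ solve $PS_a+S_aP=2\Pi D_a\Pi$. It is supported on the range of $\Pi$. By (9), $\sum_a(\Pi D_a\Pi)^2\preceq2P$, so Lemma 14 gives $\sum_aS_aPS_a\preceq2I$. Define
$$G_a=\Pi'D_a(\Pi'+2\Pi)+PS_a .$$
Then $G_a+G_a^\dagger=2D_a$.

*The first sum in (10).* The two terms of $G_a$ have orthogonal ranges, both invariant under $P$. By (9),
$$\sum_a\|P^{-1/2}G_a\psi\|^2\le8\langle\psi|P|\psi\rangle/\tau+2 .$$
Summing over outcomes and players bounds the first sum in (10) by $n(8/\tau+2L)$.

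*The second sum in (10).* Put $X_a=\Pi'D_a\Pi+PS_a/2$. Then
$$G_a-D_a=X_a-X_a^\dagger,\qquad X_a^\dagger=\Pi D_a-PS_a/2 .$$
Using (9), $\Pi P\Pi\preceq\tau I$ and $\sum_aS_aP^2S_a\preceq2\tau I$, we get
$$\sum_a\|X_a\psi\|^2\le3\tau,\qquad\sum_a\|X_a^\dagger\psi\|^2\le5 .$$

Let $X^i_a$ be the sum of these operators over the outcomes of player $i$. Since $\sum_yD_{y,a}=0$, we have $J^i_a=X^i_a-(X^i_a)^\dagger$. The triangle inequality gives
$$\sum_a\|X^i_a\psi\|^2\le3L^2\tau,\qquad\sum_a\|(X^i_a)^\dagger\psi\|^2\le5L^2 .$$

Let $\mathbf X_a=\sum_iX^i_a$. Operators of different players commute, so
$$\|\mathbf X_a^\dagger\psi\|^2=\|\mathbf X_a\psi\|^2+\sum_i\langle\psi|[X^i_a,(X^i_a)^\dagger]|\psi\rangle\le\|\mathbf X_a\psi\|^2+\sum_i\|(X^i_a)^\dagger\psi\|^2 .$$
The second sum in (10) is therefore at most
$$\sum_a\|(\mathbf X_a-\mathbf X_a^\dagger)\psi\|^2\le4\sum_a\|\mathbf X_a\psi\|^2+10nL^2\le12n^2L^2\tau+10nL^2 .$$
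With $\tau=n^{-1/2}$, the two sums together are $O(L^2n^{3/2})$. ∎
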